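\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathcal D}
\let\le\leqslant
\let\ge\geqslant
\let\eps\varepsilon
\def\lcm{\operatorname{lcm}}
\def\infs{\inf{\!}_s}
\def\sups{\sup{\!}_s}
\def\Lmax{\operatorname{L^{max}}}
\def\INF{t_{\inf}}
\def\SUP{t_{\sup}}

\begin{document}

\title[The optimal exponent for periodically geodesic powers]
{The optimal exponent for periodically geodesic powers\\ in Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Lee proved that every element of a Garside group has a power, of exponent at most $N^2$, which is conjugate to a periodically geodesic element. Here $N$ is the length of the Garside element. We determine the optimal bound for every $N$; it is about $N^2/4$. For the $n$-braid group with its classical structure, where $N=n(n-1)/2$, we show that the optimal bound is $n^2-O(n)$. The upper bounds also apply to rigid powers.
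\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite generating set of a group, and let $|\cdot|_X$ be the word length in $X\cup X^{-1}$. The \emph{translation number} of an element $g$ is
$$t_X(g)=\lim_{k\to\infty}\frac{|g^k|_X}{k},$$
and $g$ is \emph{periodically geodesic} if $|g^k|_X=|k|\cdot|g|_X$ for all $k\in\Z$. Swenson~\cite{Swe95} proved that in a word hyperbolic group each element has a power of bounded exponent which is conjugate to a periodically geodesic element.

Garside groups~\cite{DP99} include the braid groups and the Artin groups of finite type. Such a group comes with an element $\Delta$ of length $N=\|\Delta\|$, a generating set $\D$ of simple elements, and integer-valued functions $\inf$ and $\sup$ which determine $|\cdot|_\D$. (Definitions are in \S2.) Lee and Lee~\cite{LL07} showed that the limits
$$\INF(g)=\lim_{k\to\infty}\frac{\inf(g^k)}k\quad\mbox{and}\quad
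\SUP(g)=\lim_{k\to\infty}\frac{\sup(g^k)}k$$
are rational with denominators at most $N$. In~\cite[Theorem A]{LL08b} they deduced that, for some $k\le N^2$, the super summit set of $g^k$ consists of periodically geodesic elements. Their examples in~\cite[\S\S3--4]{LL07} require $k=\frac N2(\frac N2-1)$ for even $N$. As far as we know, the gap of a factor of four has remained open. Rationality results for a related metric were later obtained from Helly graphs by Haettel and Osajda~\cite{HO21}.

Let $\kappa(g)$ be the least $k\ge1$ for which $g^k$ is conjugate to a periodically geodesic element with respect to $\D$. Put
$$\lambda(N)=\max\bigl(\{N\}\cup\{\lcm(a,b): a,b\ge1,\ a+b\le N\}\bigr).$$
Thus $\lambda(1),\ldots,\lambda(6)$ are $1,2,3,4,6,6$, and for $N\ge7$
\begin{equation}\label{eq:lambda}
\lambda(N)=\begin{cases}
(N^2-1)/4 & \mbox{if $N$ is odd},\\
N^2/4-1 & \mbox{if } N\equiv0\pmod 4,\\
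N^2/4-4 & \mbox{if } N\equiv2\pmod 4.
\end{cases}
\end{equation}

\medskip\noindent
\textbf{Theorem A} (Theorem~\ref{thm:main}).\ \
Let $g$ be an element of a Garside group with $\|\Delta\|=N$. Then $\kappa(g)\le\lambda(N)$, and every element of the super summit set of $g^{\kappa(g)}$ is periodically geodesic. For every $N\ge1$ the bound is attained.
\medskip

The bound is attained even in the dual braid groups on $n\ge8$ strands with $n\equiv0,1\pmod4$ (Example~\ref{eg:dual}). For the classical structure on the braid group $B_n$, the bound of Lee and Lee is about $n^4/4$, and Theorem A gives about $n^4/16$. Here the true order of growth is smaller.

\medskip\noindent
\textbf{Theorem B} (Corollary~\ref{cor:upper} and Theorem~\ref{thm:lower}).\ \
For the classical Garside structure on $B_n$,
$$(n-6)(n-10)\ \le\ \max_{g\in B_n}\kappa(g)\ \le\ (n-1)(n-3).$$
The upper bound holds for $n\ge5$ and the lower bound for $n\ge14$.
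\medskip

We do not determine the exact value of this maximum.

There is a parallel question for rigid elements. Birman, Gebhardt and Gonz\'alez-Meneses~\cite{BGG07} showed that if some power of $g$ is conjugate to a rigid element, then the exponent can be taken at most $N^3$, and that pseudo-Anosov braids have such powers. Zheng~\cite[Theorem 7.5]{Zhe06} lowered the bound to $N^2$. We obtain $\lambda(N)$ in general, and $(n-1)(n-3)$ for pseudo-Anosov braids (Corollaries~\ref{cor:rigid} and~\ref{cor:upper}).

\medskip
Here is an outline of the proofs. Let $q_1$ and $q_2$ be the denominators of $\INF(g)$ and $\SUP(g)$. The earlier work bounds them one at a time. We show that if $\INF(g)\ne\SUP(g)$, then
$$q_1+q_2\le N\quad\mbox{in every Garside group},\qquad
q_1+q_2\le 2n-4\quad\mbox{in $B_n$}.$$
For the first inequality we map the group onto a grid in the plane, preserving joins, and lift a staircase of the grid to a factorization of $\Delta$. The coordinates of this map are built like eigenvectors in max-plus algebra.

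For the second inequality we identify $\INF(g)$ and $\SUP(g)$, for pseudo-Anosov $g$, with two slopes of the Newton polygon of a polynomial of degree at most $2n-4$. This rests on Wiest's description of $\sup$ by winding numbers~\cite{Wie11}, and the polynomial is modelled on McMullen's Teichm\"uller polynomial~\cite{McM00}. The lower bound in Theorem B comes from explicit motions of points in the plane. These were suggested by pointed pseudo-triangulations and expansive motions~\cite{RSS08}, whose connection with arcs in the punctured plane appears in work of Bapat, Deopurkar, Licata and Pilaud; see~\cite{BP24}.

\section{Garside groups}

\subsection{Garside monoids and groups}
We follow the conventions of~\cite{DP99,LL08b}. A \emph{Garside monoid} is a finitely generated cancellative monoid $G^+$ with three properties.
\begin{itemize}
\item For each $a\in G^+$ there is a largest number $\|a\|$ of nontrivial factors into which $a$ can be decomposed.
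\item Left divisibility and right divisibility are lattice orders.
\item There is a given element $\Delta$ whose left divisors and right divisors form the same set $\D$, and $\D$ generates $G^+$.
\end{itemize}
The group of fractions $G$ is a \emph{Garside group}, and the elements of $\D$ are called \emph{simple}. We always write $N=\|\Delta\|$.

Write $x\le_L y$ if $x^{-1}y\in G^+$. This is a lattice order on $G$, with operations $\wedge$ and $\vee$. It is preserved by left multiplication. It is also preserved by right multiplication by $\Delta^{\pm1}$, since $\tau(x)=\Delta^{-1}x\Delta$ maps $G^+$ onto itself. Put
$$\inf(x)=\max\{r:\Delta^r\le_L x\},\qquad \sup(x)=\min\{r: x\le_L\Delta^r\}.$$
Then $\sup(x\vee y)=\max\{\sup(x),\sup(y)\}$. For $a\in G^+$ let $\Lmax(a)=a\wedge\Delta$; one has $\Lmax(ab)=\Lmax(a\Lmax(b))$. Every element has a unique \emph{normal form} $\Delta^rs_1\cdots s_\ell$, where $s_i\in\D\setminus\{1,\Delta\}$ and $\Lmax(s_is_{i+1})=s_i$. Its infimum is $r$ and its supremum is $r+\ell$.

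The largest value of $\inf$ and the smallest value of $\sup$ on the conjugacy class of $g$ are denoted by $\infs(g)$ and $\sups(g)$. The conjugates attaining both form the \emph{super summit set} $[g]^S$.

\subsection{Known results on $\inf$ and $\sup$}
The word length is given by (see~\cite{Cha95})
\begin{equation}\label{eq:length}
|x|_\D=\max\{\sup(x),0\}-\min\{\inf(x),0\}.
\end{equation}
In the next lemma, (i) is from~\cite[\S3]{LL07}, (ii) is~\cite[Theorem 3.2]{LL08b}, and (iii) is from~\cite{BGG07,LL08a}.

\begin{lemma}\label{lem:known}
Let $g\in G$.
\begin{enumerate}
\item[(i)] $\INF(g)$ and $\SUP(g)$ are conjugacy invariants, and are rational with denominators at most $N$. Both are multiplied by $k$ when $g$ is replaced by $g^k$, $k\ge1$. Moreover $\SUP(g^{-1})=-\INF(g)$ and $\inf(g)\le\INF(g)\le\SUP(g)\le\sup(g)$.
\item[(ii)] $\infs(g)=\lfloor\INF(g)\rfloor$ and $\sups(g)=\lceil\SUP(g)\rceil$.
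\item[(iii)] Some conjugate $h$ of $g$ satisfies $h^k\in[g^k]^S$ for all $k\ge1$.
\end{enumerate}
\end{lemma}

From now on $q_1(g)$ and $q_2(g)$ denote the denominators, in lowest terms, of $\INF(g)$ and $\SUP(g)$.

\section{Denominators of the asymptotic limits}

\begin{lemma}\label{lem:eigen}
For every $g\in G$ there is a function $\varphi_g:G\to\R$ such that $\varphi_g(1)=0$ and, for all $x,y\in G$,
$$\varphi_g(x\vee y)=\max\{\varphi_g(x),\varphi_g(y)\},\quad
\varphi_g(x\Delta)=\varphi_g(x)+1,\quad
\varphi_g(gx)=\varphi_g(x)+\SUP(g).$$
\end{lemma}

\begin{proof}
Let $\beta=\SUP(g)$. By Lemma~\ref{lem:known}, some conjugate $h$ of $g$ has $\sup(h^k)=\lceil k\beta\rceil$ for all $k\ge1$. Multiplying on either side by a fixed element changes $\sup$ by a bounded amount. Hence
$$\varphi(x)=\limsup_{k\to\infty}\bigl(\sup(g^kx)-k\beta\bigr)$$
is finite for each $x$. It satisfies the first identity because $g^k(x\vee y)=g^kx\vee g^ky$ and $\limsup$ commutes with the maximum of two sequences. The second identity is clear, and the third follows by shifting $k$. Take $\varphi_g=\varphi-\varphi(1)$.
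\end{proof}

\begin{theorem}\label{thm:sum}
If\/ $\INF(g)\ne\SUP(g)$, then $q_1(g)+q_2(g)\le N$.
\end{theorem}

\begin{proof}
Write $\alpha=\INF(g)<\beta=\SUP(g)$ and $q_i=q_i(g)$. Give $\R^2$ the coordinatewise order, and let $\Phi=(\varphi_{g^{-1}},\varphi_g):G\to\R^2$. By Lemma~\ref{lem:eigen}, $\Phi$ preserves joins, $\Phi(x\Delta)=\Phi(x)+(1,1)$, and
$$\Phi(g^k\Delta^l)=(k\alpha+l,\ k\beta+l)\qquad(k,l\in\Z).$$

\begin{claim}\label{claim:grid}
The image of $\Phi$ contains $\frac1{q_1}\Z\times\frac1{q_2}\Z$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:grid}]
Let $(s,t)$ be a point of this grid. The equation $k\alpha+l=s$ has integer solutions with $k$ arbitrarily negative, and for these $k\beta+l=s+k(\beta-\alpha)$. So there is $x\in G$ with $\Phi(x)=(s,t')$ and $t'\le t$. Solving $k\beta+l=t$ with $k$ large gives $y\in G$ with $\Phi(y)=(s',t)$ and $s'\le s$. Then $\Phi(x\vee y)=(s,t)$.
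\end{proof}

Let $m=q_1+q_2$. The grid contains a chain $(0,0)=v_0<v_1<\cdots<v_m=(1,1)$. Choose $x_i$ with $\Phi(x_i)=v_i$ for $0\le i<m$. Extend both sequences to all $i\in\Z$ by $x_{i+m}=x_i\Delta$ and $v_{i+m}=v_i+(1,1)$, and put
$$y_i=x_{i-m+1}\vee\cdots\vee x_{i-1}\vee x_i.$$
Then $\Phi(y_i)=v_i$ and $y_{i+m}=y_i\Delta$. Since $x_{i-m+1}\le_L x_{i+1}$, we have $y_i\le_L y_{i+1}$, and $y_i\ne y_{i+1}$ because their images differ. Thus
$$\Delta=(y_0^{-1}y_1)(y_1^{-1}y_2)\cdots(y_{m-1}^{-1}y_m)$$
is a product of $m$ nontrivial positive elements, and $m\le N$.
\end{proof}

The next example shows that there is no other general restriction on the pair $(\INF,\SUP)$.

\begin{example}\label{eg:abelian}
Take $G^+=\N^2$ and $\Delta=(a,b)$ with $a,b\ge1$, so that $N=a+b$. For $g=(p,p')$ with $p/a\le p'/b$ we have $\inf(g^k)=\lfloor kp/a\rfloor$ and $\sup(g^k)=\lceil kp'/b\rceil$. Hence $\INF(g)=p/a$ and $\SUP(g)=p'/b$. Likewise, for $G^+=\N$ and $\Delta=N$, the element $g=p$ has $\INF(g)=\SUP(g)=p/N$.
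\end{example}

\section{Periodically geodesic elements}

We first compute $\kappa(g)$. The implication (i)$\Rightarrow$(ii) below is essentially~\cite[Lemma 4.2]{LL08b}.

\begin{lemma}\label{lem:kappa}
For $g\in G$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\min\{\INF(g),0\}$ and $\max\{\SUP(g),0\}$ are integers.
\item[(ii)] Every element of $[g]^S$ is periodically geodesic.
\item[(iii)] Some conjugate of $g$ is periodically geodesic.
\end{enumerate}
Hence $\kappa(g)$ divides $\lcm(q_1(g),q_2(g))$, with equality if\/ $\INF(g)<0<\SUP(g)$.
\end{lemma}

\begin{proof}
Since $|k|\,t_\D(h)\le|h^k|_\D\le|k|\cdot|h|_\D$, an element $h$ is periodically geodesic if and only if $|h|_\D=t_\D(h)$. By~\eqref{eq:length} and Lemma~\ref{lem:known}~(i), this holds if and only if
$$\max\{\sup(h),0\}=\max\{\SUP(h),0\}\quad\mbox{and}\quad
\min\{\inf(h),0\}=\min\{\INF(h),0\}.$$
So (iii) implies (i). By Lemma~\ref{lem:known}~(ii), (i) implies (ii). Finally (ii) implies (iii), as $[g]^S$ is nonempty. For the last assertion, apply the equivalence to the powers of $g$.
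\end{proof}

\begin{theorem}\label{thm:main}
For every $g\in G$ we have $\kappa(g)\le\lambda(N)$, and every element of $[g^{\kappa(g)}]^S$ is periodically geodesic. For every $N\ge1$, some Garside group with $\|\Delta\|=N$ has an element $g$ with $\kappa(g)=\lambda(N)$.
\end{theorem}

\begin{proof}
If $\INF(g)=\SUP(g)$, then $q_1(g)=q_2(g)\le N$. Otherwise $q_1(g)+q_2(g)\le N$ by Theorem~\ref{thm:sum}. In both cases $\lcm(q_1(g),q_2(g))\le\lambda(N)$, and Lemma~\ref{lem:kappa} gives the first sentence.

For $N\ge7$, the value in~\eqref{eq:lambda} is $ab$, where $(a,b)$ is the most balanced coprime pair with $a+b=N$. No other pair does better, since a pair with a common factor has least common multiple at most $N^2/8$, and a pair with smaller sum has product at most $(N-1)^2/4$. For $N=5$ take $(a,b)=(2,3)$. In Example~\ref{eg:abelian}, the element $g=(-1,1)$ then has $\kappa(g)=ab=\lambda(N)$. For the remaining $N$ we have $\lambda(N)=N$, which is attained by the generator of $G^+=\N$ with $\Delta=N$.
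\end{proof}

\begin{example}\label{eg:dual}
Give $B_n$ the dual structure of~\cite{BKL98}. Its Garside element $\delta_n$ has length $n-1$, and $\delta_n^n$ is the full twist. Let $n=a+b+1$. Put one point at the origin, $b$ equally spaced points on a circle around it, and $a$ equally spaced points on a larger concentric circle. Let $g$ turn the inner circle through $2\pi/b$ and the outer one through $-2\pi/a$. Up to conjugacy,
$$g^{ab}=\delta_n^{-nb}\,\delta_{b+1}^{(b+1)(a+b)}.$$
This expression and the corresponding ones for its powers are normal forms. Hence $\INF(g)=-n/a$ and $\SUP(g)=1/b$.

Let $n\ge8$. Take $a=n/2-1$ if $n\equiv0\pmod4$, and $a=(n+1)/2$ if $n\equiv1\pmod 4$. Then $a$ is coprime to $n$ and to $b$, so $\kappa(g)=ab=\lambda(n-1)$.
\end{example}

An element with normal form $\Delta^rs_1\cdots s_\ell$, $\ell\ge1$, is \emph{rigid} if $\Lmax(s_\ell\tau^{-r}(s_1))=s_\ell$. Its $k$-th power is then rigid, with infimum $kr$ and supremum $k(r+\ell)$. The following proposition is close to the proof of~\cite[Theorem 7.5]{Zhe06}. We give a short argument to make the exponent explicit.

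\begin{proposition}\label{prop:rigid}
Suppose that some positive power of $g$ is conjugate to a rigid element. Then so is $g^k$ for $k=\lcm(q_1(g),q_2(g))$.
\end{proposition}

\begin{proof}
Replacing $g$ by $g^k$, we may assume that $r=\INF(g)$ and $\ell=\SUP(g)-r$ are integers. The hypothesis gives $\ell\ge1$.

Call a sequence $x=(x_i)_{i\in\Z}$ in $G$ \emph{normal} if $x_{i+1}\wedge x_{i-1}\Delta=x_i$ for all $i$. Equivalently, the elements $s_i=x_{i-1}^{-1}x_i$ are simple and $\Lmax(s_is_{i+1})=s_i$. The termwise meet of normal sequences is normal. The map $(Tx)_i=gx_{i-\ell}\Delta^{-r}$ preserves normal sequences and their meets.

If $g^m$ is conjugate to a rigid element, the factors of that element, repeated and twisted by $\tau$, give a normal sequence $x$ with $T^mx=x$. Then $z=x\wedge Tx\wedge\cdots\wedge T^{m-1}x$ is normal and fixed by $T$. Its factors $s_i$ satisfy
$$s_{i+\ell}=\tau^{-r}(s_i)\quad\mbox{and}\quad z_0^{-1}gz_0=s_1\cdots s_\ell\Delta^r.$$
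If one factor is $\Delta$, so are all earlier ones. If one is trivial, so are all later ones. In either case periodicity would make $g$ conjugate to a power of $\Delta$, contrary to $\ell\ge1$. Hence $z_0^{-1}gz_0$ is rigid.
\end{proof}

\begin{corollary}\label{cor:rigid}
If some positive power of $g$ is conjugate to a rigid element, then the exponent can be taken at most $\lambda(N)$.
\end{corollary}

\section{Denominators in braid groups}

In the rest of the paper $B_n$ has its classical structure, with $\Delta$ the half twist. Counterclockwise twists are positive, and braids act on the left. (Reversing words preserves $\inf$ and $\sup$, so the side is immaterial.)

A braid is \emph{periodic} if some positive power of it is central. By Lemma~\ref{lem:known} this is equivalent to $\INF(g)=\SUP(g)$. For a periodic $n$-braid the $n$-th or the $(n-1)$-st power is central, so its denominator is at most $n$. Our goal is the following theorem.

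\begin{theorem}\label{thm:braid}
If $g\in B_n$ is not periodic, then $q_1(g)+q_2(g)\le 2n-4$.
\end{theorem}

\subsection{Winding numbers}
Let $P=\{1,\ldots,n\}$ and $Y=\C\setminus P$. An \emph{arc} is a smooth properly embedded interval in $Y$ joining two different punctures. A \emph{line} is one that has both ends at $\infty$ and punctures on both sides.

We regard $(z,\phi)\in Y\times\R$ as the tangent direction $e^{\pi i\phi}\R$ at $z$, together with a choice of its angle. A \emph{grading} of an arc or a line $\gamma$ is a continuous choice $\phi_\gamma$ of such an angle for its tangent. The derivative of an orientation-preserving diffeomorphism of $Y$ lifts to $Y\times\R$. Each lift is increasing on the fibres and commutes with $u:(z,\phi)\mapsto(z,\phi+1)$. For a diffeomorphism that is the identity near $\infty$, we take the lift that is the identity there. In this way $B_n$ acts on isotopy classes of graded arcs and lines.

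The \emph{index} of a transverse crossing of a graded arc $\gamma$ and a graded line $\gamma'$ is $\lfloor\phi_\gamma-\phi_{\gamma'}\rfloor$. It is preserved by the lifts above. Removing a bigon does not change the indices of the other crossings. A bigon-free position of $\gamma$ is unique up to an isotopy preserving $\gamma'$. Therefore
$$\mu(\gamma,\gamma')=\mbox{the largest index of a crossing in a bigon-free position}$$
depends only on the graded isotopy classes; see~\cite[\S3]{KS02}. (It is $-\infty$ if there are no crossings.)

For $1\le i<n$, let $e_i$ be the segment from $i$ to $i+1$, graded by $0$. Let $d_i$ be the vertical line through $i+\frac12$, graded by $-\frac12$.

\begin{lemma}\label{lem:wiest}
\begin{enumerate}
\item[(i)] For all $g\in B_n$, $\ \sup(g)-1\le\max_{i,j}\mu(ge_i,d_j)\le\sup(g)$.
\item[(ii)] For a graded arc $\gamma$ and a graded line $\gamma'$ there is a constant $C$ such that $\mu(g\gamma,\gamma')\le\sup(g)+C$ for all $g\in B_n$.
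\end{enumerate}
\end{lemma}

\begin{proof}
(i)\ \ Wiest's theorem~\cite[Theorem 2.1]{Wie11} says the following. Draw the image under $g$ of $(-\infty,n]$ with as few vertical tangencies and as few crossings with the real axis as possible, and with no vertical tangency at a puncture. Then $\sup(g)$ is the largest value on the image of $[1,n]$ of the grading, rounded to the nearest integer.

To get such a drawing, remove all bigons with the $d_j$ and with the real axis. The $d_j$ cut the curve into pieces. Draw a piece with one vertical tangency if it returns to the same $d_j$, and with none otherwise. This is minimal, since each return forces a tangency in any drawing. At a crossing with $d_j$ the rounded grading is the index. At any point of $ge_i$ it is within $1$ of its value at a neighbouring crossing. This proves (i).

(ii)\ \ Up to isotopy and shifts of the gradings, $\gamma=he_1$ and $\gamma'=h'd_j$ for some braids $h,h'$ and some $j$. Apply (i) to $h'^{-1}gh$.
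\end{proof}

\subsection{Pseudo-Anosov braids}
We use the standard theory of pseudo-Anosov maps~\cite{FLP12}.

\begin{proposition}\label{prop:pA}
If $g\in B_n$ is pseudo-Anosov, then $q_1(g)+q_2(g)\le 2n-4$.
\end{proposition}

\begin{proof}
Let $f$ be the pseudo-Anosov homeomorphism of the sphere determined by $g$. After a change of coordinates, its expanding and contracting foliations are the horizontal and vertical foliations of a rational quadratic differential $Q(z)\,dz^2$. The poles are simple and lie in $P\cup\{\infty\}$. We carry $P$, $e_i$ and $d_j$ along with the change of coordinates. We may assume that $e_i$ and $d_j$ miss the zeros of $Q$ and have bounded gradings.

Let $\Sigma$ consist of $P$, $\infty$ and the zeros of $Q$, and let $S$ be its complement. A quadratic differential on the sphere has four more poles than zeros, so there are at most $n-3$ zeros. Therefore
\begin{equation}\label{eq:rank}
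r:=-\chi(S)=|\Sigma|-2\le 2n-4.
\end{equation}
Consider the infinite cyclic cover
$$\tilde S=\{(z,\theta)\in S\times\R:\ e^{\pi i\theta}\mbox{ is horizontal at }z\},$$
with deck transformation $u$. On $\tilde S$ the vector $e^{\pi i\theta}$ orients the horizontal foliation, and hence the vertical one too.

Smoothing $f$ in small discs around the zeros gives a diffeomorphism of $Y$ isotopic to a representative of $g$. Lifting the isotopy selects a lift $\tilde f$ of the derivative of $f$ to $S\times\R$, and $\tilde f$ preserves $\tilde S$. Given $k$ and an arc in $S$, the discs can be chosen to miss the first $k$ images of the arc. So $\tilde f^k$ realizes the action of $g^k$ on graded arcs in $S$. For $z\in S$, with any lift $\tilde z\in\tilde S$, put
$$T_k(z)=\theta(\tilde f^k\tilde z)-\theta(\tilde z).$$
This is a continuous function of $z$.

Next we choose a test arc and a test line. Follow a horizontal ray from one puncture until it first meets a short vertical segment issuing from another puncture. This happens because the ray is dense. Tilt the vertical part slightly and round the corner. We get an arc $\gamma_0\subset S$ which has bounded slope in the flat structure and contains a horizontal segment. Exchanging the two foliations, and using $\infty$ for both ends, we get a similar curve $\gamma_0'$ from $\infty$ to $\infty$.

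Fix a Markov partition for $f$ whose rectangles have interiors in $S$. For large $K$, the curves $\gamma=f^K\gamma_0$ and $\gamma'=f^{-K}\gamma_0'$ have the following properties.
\begin{itemize}
\item $\gamma$ makes an angle less than $\pi/4$ with the horizontal foliation everywhere, and crosses every rectangle along a horizontal segment.
\item $\gamma'$ makes an angle less than $\pi/4$ with the vertical foliation everywhere, and crosses every rectangle along a vertical segment.
\end{itemize}
For $k\ge0$, the arc $f^k\gamma$ is also within $\pi/4$ of the horizontal. It forms no bigon with $\gamma'$ in $Y$. Indeed, each of the two corners of a bigon would move the tangent into the next of the four sectors bounded by the slopes $\pm1$. The boundary would then turn through $\pi$ in total. But all cone angles inside exceed $2\pi$, so by the Gauss--Bonnet formula it turns through at least $2\pi$. In particular $\gamma'$, which crosses $\gamma$, is a line.

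Choose lifts $\tilde\gamma,\tilde\gamma'\subset\tilde S$. Grade $\gamma$ so that $|\phi_\gamma-\theta|<\frac14$ along $\tilde\gamma$, and $\gamma'$ so that $|\phi_{\gamma'}-\theta+\frac12|<\frac14$ along $\tilde\gamma'$. The crossings of $f^k\gamma$ and $\gamma'$ of index $j$ then correspond exactly to the crossings of $\tilde f^k\tilde\gamma$ and $u^j\tilde\gamma'$. For fixed $j$ these all have the same sign, because the foliations of $\tilde S$ are oriented. So the algebraic intersection numbers define a Laurent polynomial
$$I_k=\sum_{j\in\Z}\bigl(\tilde f^k\tilde\gamma\cdot u^j\tilde\gamma'\bigr)\,u^j
\quad\mbox{with}\quad \deg I_k=\mu(g^k\gamma,\gamma'),$$
where $\deg$ is the largest exponent of $u$.

\begin{claim}\label{claim:deg}
The difference $\deg I_k-\sup(g^k)$ is bounded for $k\ge0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:deg}]
Below, $O(1)$ denotes a quantity bounded independently of $k$. Lemma~\ref{lem:wiest}~(ii) gives $\deg I_k\le\sup(g^k)+O(1)$.

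Since $\tilde f$ is increasing on the fibres and commutes with $u$, the grading of $f^ke_i$ at $f^kz$ is $T_k(z)+O(1)$. By Lemma~\ref{lem:wiest}~(i), there is a point $z\in S$ with $T_k(z)\ge\sup(g^k)-O(1)$. Moving $z$ slightly, we may assume that its orbit avoids the boundaries of the rectangles. Let $R$ and $R'$ be the rectangles containing $z$ and $f^kz$.

By the Markov property, $z$ lies in an open subrectangle $V\subset R$ of full height such that $f^kV$ is a subrectangle of $R'$ of full width. The arc $\gamma$ crosses $V$ horizontally, and $\gamma'$ crosses $R'$ vertically. So there is $w\in\gamma\cap V$ with $f^kw\in\gamma'$.

The function $\theta=-\frac1{2\pi}\arg Q$ is bounded on a lift of the interior of a rectangle, because a rectangle approaches a point of $\Sigma$ within a sector of bounded angle. For the same reason it is bounded on $\tilde\gamma$ and $\tilde\gamma'$. Hence $T_k(w)=T_k(z)+O(1)$, and the crossing at $f^kw$ has index $T_k(w)+O(1)$. Thus $\deg I_k\ge\sup(g^k)-O(1)$.
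\end{proof}

Compactify $S$ to $\bar S$ by adding a boundary circle at each point of $\Sigma$, and let $A$ be the union of the circles at $P$. The circle at $\infty$ is not in $A$, so up to homotopy $\bar S$ is obtained from $A$ by attaching $r$ one-cells. Hence the first homology $H$ of the infinite cyclic cover of $(\bar S,A)$ is a free $\Z[u^{\pm1}]$-module of rank $r$. The map $\tilde f$ induces an automorphism $F$ of $H$. The arc $\tilde\gamma$ defines an element of $H$, and intersection with the translates of $\tilde\gamma'$ defines a linear form on $H$. The value of this form on $F^k\tilde\gamma$ is $I_k$.

Extend the valuation $-\deg$ to an algebraic closure of $\Q(u)$. We can write $I_k=\sum_\xi p_\xi(k)\,\xi^k$, where $\xi$ runs over the eigenvalues of $F$ and the $p_\xi$ are polynomials. Take $\xi$ of largest degree with $p_\xi\ne0$. Then $\deg I_k\le k\deg\xi+O(1)$. On the other hand, $\xi^k$ is a fixed linear combination of $I_k,\ldots,I_{k+r-1}$, as one sees by applying a suitable polynomial in the shift operator. So $\limsup_k(\deg I_k)/k=\deg\xi$, and Claim~\ref{claim:deg} gives
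$$\SUP(g)=\deg\xi.$$

Now apply the same argument to $g^{-1}$, with the foliations exchanged. The map $\theta\mapsto\theta+\frac12$ identifies the two covers and intertwines the actions of $\tilde f$ on them. So $F$ is replaced by $F^{-1}$. Hence $\INF(g)=-\SUP(g^{-1})$ is also the degree of an eigenvalue of $F$.

The characteristic polynomial of $F$ has coefficients in $\Z[u^{\pm1}]$, so its Newton polygon has integral vertices. The number of eigenvalues whose degree is a given reduced fraction $p/q$ is therefore a multiple of $q$. Since $\INF(g)\ne\SUP(g)$, we get $q_1(g)+q_2(g)\le r$, and~\eqref{eq:rank} finishes the proof.
\end{proof}

\subsection{Reducible braids}
Suppose that $g$ preserves a family of disjoint, unnested round circles. Then $g$ is obtained from an \emph{exterior braid} by replacing some strands with tubes containing \emph{interior braids}. The following formula is a consequence of the description of such braids in~\cite[\S3]{LL08c}.

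\begin{lemma}\label{lem:tube}
Suppose that $g$ cyclically permutes $a$ tubes, each containing $b\ge2$ strands. Let $g_0$ be the exterior braid, with at least two strands, and let $g_1\in B_b$ be the interior braid of $g^a$ in one of the tubes. Then
$$\INF(g)=\min\{\INF(g_0),\INF(g_1)/a\},\qquad \SUP(g)=\max\{\SUP(g_0),\SUP(g_1)/a\}.$$
\end{lemma}

\begin{proof}
A braid made of tubes is positive if and only if its exterior and interior braids are, because deleting strands preserves positivity. The exterior and interior braids of $\Delta$ are half twists. So the infimum of a braid made of tubes is the least of the infima of its exterior and interior braids, and similarly for the supremum. Apply this to $g^{ak}$, whose exterior braid is $g_0^{ak}$ and whose interior braids are conjugate to $g_1^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
We use induction on $n$. All $2$-braids are periodic, with denominator $1$. Together with the bound for periodic braids, the induction hypothesis gives
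\begin{equation}\label{eq:single}
q_1(h),\,q_2(h)\le 2k-3\qquad\mbox{for all $h\in B_k$, $2\le k<n$}.
\end{equation}
By Proposition~\ref{prop:pA} and the Nielsen--Thurston classification, we may assume that $g$ is reducible. Take one orbit of reducing curves. After conjugation, $g$ is as in Lemma~\ref{lem:tube}, with $b<n$ and with $g_0$ on $k=n-a(b-1)$ strands.

If both $\INF(g)$ and $\SUP(g)$ come from $g_0$, then $g_0$ is not periodic, and the sum of the denominators is at most $2k-4$. If both come from $g_1$, it is at most $a(2b-4)\le 2n-4$. If one comes from each, then by~\eqref{eq:single} it is at most
$$(2k-3)+a(2b-3)=2n-3-a\le 2n-4.\qedhere$$
\end{proof}

\begin{corollary}\label{cor:upper}
Let $n\ge5$ and $g\in B_n$. Then $\kappa(g)\le(n-1)(n-3)$. If $g$ is pseudo-Anosov, then $g^k$ is conjugate to a rigid braid for some $1\le k\le(n-1)(n-3)$.
\end{corollary}

\begin{proof}
If $q_1(g)=q_2(g)$, this common value is at most $n$. Otherwise $q_1(g)q_2(g)\le(n-2)^2-1$ by Theorem~\ref{thm:braid}. Now use Lemma~\ref{lem:kappa} and Proposition~\ref{prop:rigid}. The latter applies because some power of a pseudo-Anosov braid is conjugate to a rigid braid~\cite[Corollary 3.24]{BGG07}.
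\end{proof}

\section{Braids with large denominators}

The denominator of a periodic $n$-braid is at most $n$. We now construct braids for which it is almost $2n$. The following lemma will show that their infima grow slowly.

\begin{lemma}\label{lem:collapse}
Let $v,w\in B_n^+$. If $\Delta\le_L v\sigma_i^2w$, then $\Delta\le_L v\sigma_iw$.
\end{lemma}

\begin{proof}
Write $\Lmax(\sigma_i^2w)=\sigma_is$, and let $t=\sigma_i\vee s$. Then $t$ is simple and $t\le_L\sigma_iw$. It suffices to show that $\sigma_is\le_L t$, for then
$$\Lmax(v\sigma_i^2w)=\Lmax(v\sigma_is)\le_L v\sigma_iw.$$

Say that a simple braid \emph{inverts} $\{j,l\}$ if the strands starting at $j$ and $l$ cross. On simple braids, $\le_L$ is inclusion of the sets of inverted pairs. The braid $\sigma_is$ inverts $\{i,i+1\}$ and the images, under the transposition of $i$ and $i+1$, of the pairs inverted by $s$.

Let $j>i+1$, and suppose that $s$ inverts $\{i,j\}$ or $\{i+1,j\}$. Since $s$ does not invert $\{i,i+1\}$, it inverts $\{i+1,j\}$ in either case. So $t$ inverts $\{i,i+1\}$ and $\{i+1,j\}$, and hence also $\{i,j\}$. The case $j<i$ is symmetric. Thus $t$ inverts every pair that $\sigma_is$ does.
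\end{proof}

\begin{proposition}\label{prop:fan}
For each odd $q\ge5$ there is a braid $h$ on $(q+9)/2$ strands with $\INF(h)=1/q$. One strand of $h$ ends at its own starting point.
\end{proposition}

\begin{proof}
Write $q=2m-1$, $\zeta=e^{\pi i/q}$, $O=0$ and $P_j=\zeta^j$. Let $\Pi$ be the convex polygon $OP_0P_1\cdots P_m$. The vector $P_{j+1}-P_j$ has argument $(j+m)\pi/q$. Hence $\Pi$ has two pairs of parallel sides,
$$P_{m-1}P_m\parallel OP_0\quad\mbox{and}\quad P_mO\parallel P_0P_1.$$
Let $L_1,L_1',L_2,L_2'$ be the straight lines through these four sides, in this order, each directed so that $\Pi$ is on its left. Let $\Gamma$ be the circle $|z|=2$.

We move $m+4$ points: the $m+2$ vertices of $\Pi$, and the two ends of a \emph{needle} of small length $\eps$. At the start the needle lies along $L_1$, with its midpoint where $L_1$ enters the disc bounded by $\Gamma$. Call this configuration $Z$. The motion $M$ has three stages. All travel along $\Gamma$ and all turning is counterclockwise.
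\begin{enumerate}
\item The needle slides along $L_1$ across the disc. It is translated, with its midpoint on $\Gamma$, to the entry point of $L_1'$. It then slides along $L_1'$ across the disc.
\item The needle travels along $\Gamma$, turning steadily, until it lies along $L_2$ at the entry point. It then repeats stage (1) with $L_2$ and $L_2'$.
\item The needle and the point at $P_m$ rotate rigidly about $O$ until that point reaches $P_{-1}$. The needle then travels along $\Gamma$, turning steadily, until the configuration is $\zeta^{-1}Z$.
\end{enumerate}
While sliding, an end of the needle runs into vertices of $\Pi$. Each time, it gets past by making one and a half counterclockwise turns around the vertex, on a circle of radius $\eps'\ll\eps$, while the other end waits. We call this a \emph{passage}.

Let $h$ be the braid given by $M$ followed by the rigid rotation through $\pi/q$. The point $O$ never moves. Postponing all the rotations to the end, we get
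$$h^{2q}=W\Delta^2,$$
where $W$ is the loop formed by the motions $M,\ \zeta^{-1}M,\ \ldots,\ \zeta^{-(2q-1)}M$ in succession. It suffices to prove that $\inf(W^k)=0$ for all $k\ge1$, since then $\inf(h^{2qk})=2k$.

Read off braid words by projecting to a generic axis, on which $0$ and the powers of $\zeta$ have distinct images. Choose $\eps$ and then $\eps'$ small enough for this axis.

\begin{claim}\label{claim:positive}
The word obtained for $W$ is positive, and each passage contributes a subword $\sigma_i^3$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:positive}]
A crossing is positive if the segment between the two points is turning counterclockwise at that moment. This is so when one point is at rest strictly to the left of the direction of travel of the other. Outside the passages, this covers all crossings of a moving point with a resting vertex: the moving point follows a supporting line of the polygon, or the unit circle, or has velocity close to that of a point on $\Gamma$. Two moving points cross only while the needle turns or during the rigid rotation, and these crossings are positive. During a passage, the only crossings are the three between the end of the needle and the vertex it circles.
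\end{proof}

\begin{claim}\label{claim:track}
In the word for $W^k$, some of these subwords $\sigma_i^3$ can be replaced by $\sigma_i^2$ so that two strands of the resulting braid never cross.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:track}]
Such a replacement exchanges the roles of two strands. The one that arrived as an end of the needle stays at the vertex, and the other one goes on as an end of the needle. Call the segments
$$OP_j\quad(1\le j\le m)\qquad\mbox{and}\qquad P_jP_{j+1}\quad(1\le j\le m-1)$$
the \emph{bars} of $Z$. The bars of $\zeta^{-1}Z$ are the same, except that $P_{m-1}P_m$ and $P_mO$ are replaced by $OP_0$ and $P_0P_1$.

Take the two strands at the ends of a bar of $Z$. We show that, with suitable replacements, $M$ takes them to the ends of a bar of $\zeta^{-1}Z$ without their crossing. If the bar does not contain $P_m$, make no replacement, and both strands stay where they are.

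For the bar $P_{m-1}P_m$, make four replacements in stage (1). On $L_1$, make them when the rear end of the needle passes $P_{m-1}$ and when the front end passes $P_m$. The two strands are now the ends of the needle. On $L_1'$, make them when the end now at the rear passes $O$ and when the front end passes $P_0$. The two strands are left at $O$ and $P_0$. Throughout, up to an error of order $\eps'$, their difference keeps a fixed direction and has length at least $\eps$. This direction is that of a power of $\zeta$, so their projections never meet. The bar $P_mO$ is taken to $P_0P_1$ in the same way in stage (2).

Now repeat the argument for each of the $2qk$ rotated copies of $M$ in turn.
\end{proof}

In a positive braid divisible by $\Delta$, any two strands cross. So the braid of Claim~\ref{claim:track} is not divisible by $\Delta$. By repeated use of Lemma~\ref{lem:collapse}, neither is the positive braid $W^k$. Hence $\inf(W^k)=0$.
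\end{proof}

\begin{theorem}\label{thm:lower}
Let $a,b\ge5$ be odd, and let $a+b=2n-16$. There is a braid $g\in B_n$ with $q_1(g)=a$, $q_2(g)=b$ and $\kappa(g)=\lcm(a,b)$. In particular, for each $n\ge14$ some $g\in B_n$ has $\kappa(g)\ge(n-6)(n-10)$.
\end{theorem}

\begin{proof}
Let $h_a$ and $h_b$ be the braids of Proposition~\ref{prop:fan} for $q=a$ and $q=b$. Put $g_0=h_a\Delta^{-2l}$ and $g_1=h_b^{-1}\Delta^{2l}$, with $l$ so large that $\SUP(g_0)<0<\INF(g_1)$. Replace the strand of $g_0$ that ends at its own starting point by a tube containing $g_1$. The resulting braid $g$ has
$$\frac{a+9}2+\frac{b+9}2-1=n$$
strands. By Lemma~\ref{lem:tube},
$$\INF(g)=\frac1a-2l<0<2l-\frac1b=\SUP(g),$$
so $\kappa(g)=\lcm(a,b)$ by Lemma~\ref{lem:kappa}. For the last assertion, take the coprime pair $(a,b)=(n-9,n-7)$ if $n$ is even, and $(n-10,n-6)$ if $n$ is odd.
\end{proof}

\begin{thebibliography}{McM00}

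\bibitem[BP24]{BP24} A. Bapat and V. Pilaud, \emph{Wigglyhedra}, arXiv:2407.11632.

\bibitem[BGG07]{BGG07} J. S. Birman, V. Gebhardt and J. Gonz\'alez-Meneses, \emph{Conjugacy in Garside groups I: cyclings, powers and rigidity}, Groups Geom. Dyn. 1 (2007), 221--279.

\bibitem[BKL98]{BKL98} J. S. Birman, K. H. Ko and S. J. Lee, \emph{A new approach to the word and conjugacy problems in the braid groups}, Adv. Math. 139 (1998), 322--353.

\bibitem[Cha95]{Cha95} R. Charney, \emph{Geodesic automation and growth functions for Artin groups of finite type}, Math. Ann. 301 (1995), 307--324.

\bibitem[DP99]{DP99} P. Dehornoy and L. Paris, \emph{Gaussian groups and Garside groups, two generalisations of Artin groups}, Proc. London Math. Soc. 79 (1999), 569--604.

\bibitem[FLP12]{FLP12} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Thurston's work on surfaces}, Mathematical Notes 48, Princeton University Press, 2012.

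\bibitem[HO21]{HO21} T. Haettel and D. Osajda, \emph{Locally elliptic actions, torsion groups, and nonpositively curved spaces}, arXiv:2110.12431.

\bibitem[KS02]{KS02} M. Khovanov and P. Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002), 203--271.

\bibitem[LL07]{LL07} E.-K. Lee and S.-J. Lee, \emph{Translation numbers in a Garside group are rational with uniformly bounded denominators}, J. Pure Appl. Algebra 211 (2007), 732--743.

\bibitem[LL08a]{LL08a} E.-K. Lee and S.-J. Lee, \emph{Abelian subgroups of Garside groups}, Comm. Algebra 36 (2008), 1121--1139.

\bibitem[LL08b]{LL08b} E.-K. Lee and S.-J. Lee, \emph{Some power of an element in a Garside group is conjugate to a periodically geodesic element}, Bull. London Math. Soc. 40 (2008), 593--603.

\bibitem[LL08c]{LL08c} E.-K. Lee and S.-J. Lee, \emph{A Garside-theoretic approach to the reducibility problem in braid groups}, J. Algebra 320 (2008), 783--820.

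\bibitem[McM00]{McM00} C. T. McMullen, \emph{Polynomial invariants for fibered 3-manifolds and Teichm\"uller geodesics for foliations}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 519--560.

\bibitem[RSS08]{RSS08} G. Rote, F. Santos and I. Streinu, \emph{Pseudo-triangulations: a survey}, arXiv:math/0612672.

\bibitem[Swe95]{Swe95} E. L. Swenson, \emph{Hyperbolic elements in negatively curved groups}, Geom. Dedicata 55 (1995), 199--210.

\bibitem[Wie11]{Wie11} B. Wiest, \emph{How to read the length of a braid from its curve diagram}, Groups Geom. Dyn. 5 (2011), 673--681.

\bibitem[Zhe06]{Zhe06} H. Zheng, \emph{General cycling operations in Garside groups}, arXiv:math/0605741.

\end{thebibliography}

\end{document}
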